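\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newmdenv[hidealllines=true,backgroundcolor=gray!20,roundcorner=8pt]{highlight}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\Sep}{\mathrm{Sep}}

\title{A Short Proof of Universal Optimality for Known Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Wajc and Zuzic proved that when the topology is known, MST,
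connectivity verification, approximate min-cut and approximate shortest paths
have distributed algorithms that are optimal on \emph{every} network, up to
polylogarithmic factors. The optimal number of rounds is the shortcut quality of
the network. Their lower bound rests on a long combinatorial construction, and
their upper bound on hop-constrained oblivious routing.

We give a short proof of both bounds that needs neither ingredient. It is built
on one property of a network: vertex sets that are far apart under a moving cut
of small capacity have a small \emph{vertex separator}. A count of connected
components shows that any fast algorithm forces this property. The separators
then bound the congestion of a direct shortcut construction. For MST and
connectivity, the resulting algorithms are $O(\log^7 n)$-competitive on every
network.
\end{abstract}

\section{Introduction}

On a network with $n$ nodes and diameter $D$, a minimum spanning tree (MST) can
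be computed in $\tO(D+\sqrt n)$ rounds of message passing~\cite{KP98}, and some
networks require that many rounds~\cite{PR00,DHK12}.\footnote{The notation
$\tO$, $\tilde\Omega$, $\tilde\Theta$ hides factors polylogarithmic in $n$.}
Other networks allow much faster algorithms. Garay, Kutten and
Peleg~\cite{GKP98} therefore asked for \emph{universally optimal} algorithms,
which compete on each network with the best algorithm for that network, and for
the graph parameter that governs their running time.

Haeupler, Wajc and Zuzic~\cite{HWZ21} answered both questions for known
topologies. The parameter is the \emph{shortcut quality} $\SQ(G)$ of Ghaffari
and Haeupler~\cite{GH16}. Their proof has four main steps.
\begin{enumerate}[(1),itemsep=0pt]
\item Heavy-light decompositions reduce shortcuts for connected sets to
shortcuts for pairs of nodes, first existentially and then by a distributed
algorithm.
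\item Linear programming duality and a lemma on metric spaces, both
from~\cite{HWZ20}, turn pairs without good shortcuts into a \emph{moving cut}.
\item A moving cut is turned into a \emph{disjointness gadget}, by way of
``crowns'' and ``relaxed gadgets''. This is the longest step. It takes a case
analysis on an auxiliary graph, a merging procedure, Tur\'an's theorem and
repeated rerouting of paths.
\item Hop-constrained oblivious routing~\cite{GHZ21} provides the shortcuts for
pairs.
\end{enumerate}

\subsection{Our Results}

We reprove the main theorem of~\cite{HWZ21}. Step (3) becomes a half-page
counting argument (Lemma~\ref{lem:gadget}). Steps (1), (2) and (4) are replaced
together by one construction (Section~\ref{sec:upper}).

\begin{highlight}
\begin{theorem}[\cite{HWZ21}]\label{thm:main}
Fix $\eps>0$. Spanning connected subgraph verification, MST,
$(1+\eps)$-approximate min-cut and $n^\eps$-approximate single-source shortest
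paths have universally optimal algorithms in supported CONGEST. The algorithms
are based on shortcuts and use polynomial-time preprocessing. On every network
$G$, each of these problems has round complexity $\tilde\Theta(\SQ(G))$.
\end{theorem}
\end{highlight}

We prove its two halves with explicit exponents.

\begin{theorem}\label{thm:lower}
On every network $G$, spanning connected subgraph verification takes
$\Omega(\SQ(G)/\log^5 n)$ rounds, even for randomized algorithms that are
designed for $G$ and err with probability $1/3$.
\end{theorem}

\begin{theorem}\label{thm:upper}
After polynomial-time preprocessing of $G$, the nodes can construct a shortcut
of quality $O(\SQ(G)\log^5 n)$ for any family of parts in $O(\SQ(G)\log^7 n)$
rounds, with high probability.
\end{theorem}

The proofs of these two theorems quote only Menger's theorem, the Chernoff bound
and the communication lower bound for set disjointness. To obtain min-cut and
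shortest paths from Theorem~\ref{thm:upper}, we quote the same earlier
shortcut-based algorithms as~\cite{HWZ21} does.

\subsection{Related Work}

Moving cuts were defined in~\cite{HWZ20}, and they abstract the simulation
arguments of~\cite{PR00,Elk06,DHK12}. Encoding set disjointness in the first and
last edges of long paths is the method of~\cite{DHK12,HWZ21}. We use both ideas
unchanged. What is new in our lower bound is the way the paths are found.

Our upper bound uses a hierarchy of padded partitions in metrics that mix hops
with weights, and it ignores vertices near cluster boundaries. This idea is due
to Haeupler, Hershkowitz and Zuzic~\cite{HHZ21}, building on
Bartal~\cite{Bar96}. Combining trees by multiplicative weights is R\"acke's
method~\cite{Rac08}, which~\cite{GHZ21} applies to such hierarchies. Random
delays come from~\cite{LMR94}, and merging by coin flips is standard (see
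\cite{GH16,HHW18}). What is new in our upper bound is that congestion is charged
to vertex separators. This handles connected sets directly, with no reduction to
pairs and no comparison with an optimal routing.

We know of no other proof of Theorem~\ref{thm:main}. Later work builds on it to
treat exact min-cut~\cite{GZ22} and $(1+\eps)$-approximate shortest
paths~\cite{RGHZL22}. Filtser and Zuzic~\cite{FZ26} recently improved the
logarithmic factors in the routing used in step (4).

\subsection{Paper Outline}

Section~\ref{sec:prelim} gives the definitions and standard tools.
Section~\ref{sec:overview} introduces separability and derives the three
theorems above from two statements about it. These are proved in
Sections~\ref{sec:lower} and~\ref{sec:upper}. For completeness,
Appendix~\ref{app} proves the three known lemmas stated in
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

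\subsection{Models and Problems}

\noindent\textbf{Supported CONGEST~\cite{SS13}.}
The network is a connected simple graph $G=(V,E)$ with $n\ge 3$ nodes and
diameter $D$. In each round a node may send $O(\log n)$ bits to each neighbor.
Every node knows $G$, including all identifiers, but only its own part of the
input. As in~\cite{HWZ21}, the nodes share a random string, which can be
distributed before the input arrives.

An algorithm \emph{solves} a problem on $G$ in $T\ge 1$ rounds if, on every
input, with probability at least $2/3$ all nodes give a correct output within
$T$ rounds. By Markov's inequality, this covers always-correct algorithms with
expected time $T/3$. An algorithm is \emph{universally optimal} if, on every
$G$, its worst-case time over inputs is within a factor $\tO(1)$ of the least
such $T$. Our algorithms meet their bounds with high probability (w.h.p.), that
is, with probability $1-n^{-c}$ for any chosen constant $c$.

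\smallskip
\noindent\textbf{Problems.}
In \emph{spanning connected subgraph verification}, or \emph{connectivity} for
short, each node knows its incident edges in a subgraph $H$. All nodes must
learn whether $(V,E(H))$ is connected. In the other problems each node knows the
weights of its edges, which are positive integers of $O(\log n)$ bits. For MST
and min-cut, each node must learn the value of the solution and its incident
edges in it. For shortest paths, each node must learn its distance from a
source. An $\alpha$-approximation may overestimate by a factor $\alpha$.

\begin{lemma}[\cite{DHK12}]\label{lem:reduce}
Let $1\le\alpha\le n^{O(1)}$. If MST, min-cut or shortest paths can be
$\alpha$-approximated on $G$ in $T$ rounds, then connectivity can be solved on
$G$ in $O(T)$ rounds.
\end{lemma}

\subsection{Shortcuts}

A \emph{family of parts} consists of disjoint sets $P_1,\dots,P_k\subseteq V$,
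each inducing a connected subgraph. Each node knows the label of its own part.
In \emph{part-wise aggregation}, each node holds an $O(\log n)$-bit value and
must learn the aggregate of the values in its part, under a given commutative
and associative operation on such values.

A \emph{shortcut} assigns an edge set $H_i\subseteq E$ to each part $P_i$. It
has \emph{dilation} $d$ if any two nodes of $P_i$ are joined by a path of at
most $d$ edges in $G[P_i]\cup H_i$. It has \emph{congestion} $c$ if each edge is
in at most $c$ of the sets $H_i$. Its \emph{quality} is $c+d$. We write $\SQ(G)$
for the least $Q$ such that every family of parts has a shortcut of quality at
most $Q$. A shortcut is \emph{constructed} when the ends of each edge know which
sets $H_i$ contain it.

\begin{fact}[\cite{GH16,HL18}]\label{fact:framework}
Fix $\eps>0$. Suppose that a shortcut of quality $q$ can be constructed for any
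family of parts in $\tO(q)$ rounds. Then $(1+\eps)$-approximate min-cut and
$n^\eps$-approximate shortest paths can be computed in $\tO(q)$ rounds w.h.p.
\end{fact}

\subsection{Moving Cuts}

A \emph{moving cut}~\cite{HWZ20} is a length function
$\ell:E\to\{1,2,\dots\}$. Its \emph{capacity} is $\gamma=\sum_e(\ell(e)-1)$. An
edge is \emph{heavy} if $\ell(e)>1$ and \emph{light} otherwise, so at most
$\gamma$ edges are heavy. We write $d_\ell(A,B)$ for the least $\ell$-distance
between a vertex of $A$ and a vertex of $B$.

\begin{lemma}[\cite{DHK12,HWZ20}]\label{lem:sim}
Let $\ell$ have capacity $\gamma$, and let $A,B$ be nonempty sets with
$d_\ell(A,B)>2T$. Suppose Alice knows the inputs of all nodes outside $B$, and
Bob knows the inputs of all nodes outside $A$. For any $T$-round algorithm,
Alice can learn the outputs of the nodes in $A$ after $O(\gamma\log n)$ bits of
communication with Bob, using public coins.
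\end{lemma}

\begin{fact}[\cite{KS92,Raz92}]\label{fact:disj}
If Alice holds $x\subseteq[r]$ and Bob holds $y\subseteq[r]$, then deciding
whether $x\cap y=\emptyset$ takes $\Omega(r)$ bits of communication, even with
public coins and error probability $1/3$.
\end{fact}

\subsection{Padded Partitions}

\begin{lemma}[\cite{Bar96,MPX13}]\label{lem:pad}
Consider a connected graph with at most $n$ vertices and positive edge lengths.
Let $\rho\ge1$, $0<\eta<1$ and $R=\lceil(4\rho/\eta)\ln(2n/\eta)\rceil$. In
polynomial time one can sample a partition of the vertices into clusters, each
with a rooted spanning tree whose root-to-leaf paths have length at most $R$,
such that any fixed ball of radius $\rho$ lies in a single cluster with
probability at least $1-\eta$.
\end{lemma}

\section{Technical Overview}\label{sec:overview}

\subsection{One parameter for both bounds}

Let $\lambda=c_0\log_2 n$, where the constant $c_0\ge1$ is fixed in
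Section~\ref{sec:together}.

\begin{definition}
$G$ is \emph{$\beta$-separable} if the following holds for every moving cut
$\ell$, of any capacity $\gamma$. Any two sets $A,B\subseteq V$ with
$d_\ell(A,B)>\beta$ are joined by at most $\lambda\gamma$ vertex-disjoint paths.
We write $\Sep(G)$ for the least integer $\beta\ge0$ with this property.
\end{definition}

By Menger's theorem, it is equivalent to ask that some set of at most
$\lambda\gamma$ vertices meets every $A$--$B$ path. The lower bound uses the
paths, and the upper bound uses the separator.

\begin{highlight}
\begin{theorem}\label{thm:A}
If connectivity can be solved on $G$ in $T$ rounds, then $\Sep(G)\le 4T+4$.
\end{theorem}
\begin{theorem}\label{thm:B}
After polynomial-time preprocessing of $G$, each of the following takes
$O(\Sep(G)\log^7n)$ rounds w.h.p.: part-wise aggregation, connectivity, MST, and
constructing a shortcut of quality $O(\Sep(G)\log^5n)$ for any family of parts.
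\end{theorem}
\end{highlight}

The gadget construction of~\cite{HWZ21} starts from arbitrary disjoint paths and
brings in the moving cut only at the end. For Theorem~\ref{thm:A} we use the cut
from the start. If $A$ and $B$ are more than $D$ apart, then each of their
vertices is close to one of the few heavy edges. Hence the neighborhoods of $A$
and $B$ have few connected components, and almost all of the paths between them
close cycles. These cycles are the gadget.

For Theorem~\ref{thm:B} we route through a hierarchy of clusters. A part that
reaches from deep inside a cluster to its outside must contain a separator
vertex, and disjoint parts contain different ones. So the separators bound the
traffic out of each cluster for all families of parts at once.

\subsection{Universal optimality from separability}

\begin{lemma}\label{lem:easy}
$D\le\Sep(G)\le2\,\SQ(G)$.
\end{lemma}
\begin{proof}
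For the first inequality take $\ell\equiv1$, so that $\gamma=0$, and two
vertices at distance $D$. For the second, let $Q=\SQ(G)$ and $d_\ell(A,B)>2Q$.
Treat $k\ge1$ disjoint $A$--$B$ paths as parts. A shortcut of quality $Q$ joins
the ends of the $i$th path by a path $p_i$ of at most $Q$ edges. Each edge lies
on at most $c+1\le Q$ of the $p_i$, where $c$ is the congestion. Since
$\ell(p_i)>2Q$,
\[
kQ<\sum_{i}\sum_{e\in p_i}(\ell(e)-1)\le Q\gamma ,
\]
and so $k<\gamma\le\lambda\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:lower}
and~\ref{thm:upper}]
Theorem~\ref{thm:B} shows in particular that $\SQ(G)=O(\Sep(G)\log^5n)$.
Together with Theorem~\ref{thm:A}, this gives Theorem~\ref{thm:lower}.
Theorem~\ref{thm:B} and Lemma~\ref{lem:easy} give Theorem~\ref{thm:upper}.

All four problems of Theorem~\ref{thm:main} need $\tilde\Omega(\SQ(G))$ rounds,
by Theorem~\ref{thm:lower} and Lemma~\ref{lem:reduce}. All four can be solved in
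$\tO(\SQ(G))$ rounds, by Theorem~\ref{thm:B}, Lemma~\ref{lem:easy} and
Fact~\ref{fact:framework}.
\end{proof}

The same proof covers every problem that has a shortcut-based algorithm and to
which connectivity reduces on the same network. For MST and connectivity,
Theorems~\ref{thm:A} and~\ref{thm:B} give the competitive ratio $O(\log^7n)$
directly.

\section{Separability is a Universal Lower Bound}\label{sec:lower}

\subsection{Disjointness gadgets by counting components}

\begin{lemma}\label{lem:gadget}
Let $\ell$ be a moving cut of capacity $\gamma$. Suppose that $A$ and $B$ are
joined by $k\ge1$ vertex-disjoint paths and that
$\Delta:=d_\ell(A,B)\ge2D+2$. Then $G$ has a spanning subgraph $H$ with distinct
edges $e_1,\dots,e_r,f_1,\dots,f_r$, where $r\ge k-3\gamma$, such that:
\begin{enumerate}[(i),itemsep=0pt]
\item for all $i,j$, the ends of $e_i$ are at $\ell$-distance at least
$\Delta-2D-2$ from the ends of $f_j$;
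\item for all $x,y\subseteq[r]$, the graph
$H(x,y)=H-\{e_i:i\in x\}-\{f_i:i\in y\}$ is connected if and only if
$x\cap y=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^+$ and $B^+$ be the sets of vertices within $\ell$-distance $D$ of $A$
and of $B$. They are at $\ell$-distance at least $\Delta-2D\ge2$ from each
other. Let $U=G[A^+]\cup G[B^+]$.

\smallskip
\emph{$U$ has at most $2\gamma$ components.}
Every component of $G[A^+]$ contains some $a\in A$. Take a path of at most $D$
edges from $a$ to $B$. As $\Delta>D$, this path has a heavy edge. The portion
before its first heavy edge has $\ell$-length less than $D$, so it stays in
$A^+$. Thus the component contains an end of a heavy edge. The same holds for
$G[B^+]$, and the heavy edges have at most $2\gamma$ ends.

\smallskip
\emph{Most paths close cycles.}
Shorten each of the $k$ paths to a subpath from $A^+$ to $B^+$ with no inner
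vertex in $A^+\cup B^+$. Discard the at most $\gamma$ subpaths that have a heavy
edge. Go through the others in any order, and add a subpath to $U$ if its ends
lie in different components of the current $U$. This happens fewer than
$2\gamma$ times. Call the remaining $r\ge k-3\gamma$ subpaths \emph{ears}. Each
ear has both ends in one component of the final $U$. It has at least two edges,
and its inner vertices lie neither in $U$ nor on another ear. Let $e_i$ be the
first edge of the $i$th ear and $f_i$ the last. These edges are light and touch
$A^+$ and $B^+$ respectively, which proves~(i).

\smallskip
\emph{Completing the subgraph.}
Let $H_0$ be the spanning subgraph of $G$ formed by the edges of $U$ and of the
ears, and let $c$ be its number of components. Obtain $H$ by adding $c-1$ edges
of $G$ that make $H_0$ connected. If $x\cap y=\emptyset$, then each ear loses at
most one edge, so each of its inner vertices stays attached to $U$. The
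components of $H_0$ then remain connected, and so does $H$. If $i\in x\cap y$,
then the deletions cut the interior of the $i$th ear off from its ends in $H_0$.
This leaves at least $c+1$ components, which the $c-1$ added edges cannot
connect. This proves~(ii).
\end{proof}

\begin{remark}
The gadgets of~\cite{HWZ21} also have a single tree that meets each path exactly
at its ends. We do not need this, but the same count provides it. While the
union of $U$ and the ears is disconnected, take a shortest path in $G$ between
two of its components. Add this path to $U$, together with the at most two ears
on which it ends. After fewer than $2\gamma$ steps, $U$ is connected and at
least $k-7\gamma$ ears remain. Any spanning tree of $U$ is then such a tree.
\end{remark}

\subsection{From gadgets to the lower bound}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first show that $D\le T+1$. Let $u$ and $v$ be at distance $D$, let $F$ be a
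spanning tree, and let $e$ be an edge of $F$ at $u$. The inputs $F$ and $F-e$
have different answers, and they differ only at the ends of $e$. So $v$ is
within $T$ hops of an end of $e$, as otherwise its output would have the same
distribution on both inputs.

Now let $\ell$ have capacity $\gamma$, and let $A$ and $B$ be joined by $k\ge1$
disjoint paths, with $d_\ell(A,B)>4T+4\ge2T+2D+2$. This distance exceeds $D$, so
$\gamma\ge1$. Apply Lemma~\ref{lem:gadget}, and suppose that $r\ge1$. On input
$H(x,y)$, only the ends of the $e_i$ have inputs that depend on $x$, and only
the ends of the $f_i$ have inputs that depend on $y$. By (i), these two sets of
nodes are more than $2T$ apart. By (ii) and Lemma~\ref{lem:sim}, Alice and Bob
can decide whether $x\cap y=\emptyset$ with $O(\gamma\log n)$ bits and error at
most $1/3$. Fact~\ref{fact:disj} gives $r=O(\gamma\log n)$, which also holds if
$r=0$. Hence $k\le r+3\gamma\le c_0\gamma\log_2n$ for a constant $c_0$ that
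depends only on the message size of the model. This is the constant in the
definition of $\lambda$.
\end{proof}

\section{Shortcuts from Separators: Matching the Lower Bound}\label{sec:upper}

Assume for now that we know an integer $\beta\ge\Sep(G)$. By
Lemma~\ref{lem:easy}, $\beta\ge D$. Let $J=\lceil\log_2n\rceil$, and let
$R=O(\beta\log^2n)$ be the radius given by Lemma~\ref{lem:pad} for
$\rho=\beta+1$ and $\eta=1/(4J)$. Note that $R\ge D$.

A \emph{hierarchy} is a sequence of partitions of $V$ into \emph{clusters}, at
levels $0,\dots,J$, together with a set of \emph{good} vertices. Level $0$ is
$\{V\}$, level $J$ consists of the singletons, and each level refines the one
before. Each cluster has a rooted spanning tree of depth at most $R$. The
\emph{link} of a cluster $C$ of level $j\ge1$ is the path from the root of $C$
to the root of its parent cluster, taken in the parent's spanning tree.

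A part \emph{needs} the link of $C$ if it contains a good vertex in $C$ and a
vertex outside $C$. A function $L$ on $E$ is a \emph{load bound} for one or more
hierarchies if, for every family of parts and every edge $e$, there are at most
$L(e)$ pairs (part, link) such that the part needs the link and the link
contains $e$.

\subsection{Small load on average over the edges}

\begin{lemma}\label{lem:one}
Let $w:E\to(0,1]$ satisfy $\sum_ew(e)=1$. In polynomial time one can sample a
hierarchy in which each vertex is good with probability at least $3/4$, together
with a load bound $L\le nJ$ for it that always satisfies
$\sum_ew(e)L(e)=O(\beta\log^4n)$.
\end{lemma}

\begin{proof}
Let $\ell_j(e)=\lceil2^jw(e)\rceil$. This is a moving cut of capacity less than
$2^j$, and $1\equiv\ell_0\le\ell_1\le\cdots$.

\smallskip
\emph{Clusters.}
Give $V$ a breadth-first search tree. For $j=1,\dots,J-1$, form level $j$ by
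applying Lemma~\ref{lem:pad}, with lengths $\ell_j$, to the subgraph induced by
each cluster of level $j-1$. A link of level $j$ has $\ell_{j-1}$-length at most
$R$, so its $w$-weight is at most $R/2^{j-1}$.

Call $v$ good if, for each $1\le j<J$, the $\ell_j$-ball of radius $\beta+1$
around $v$ in $G$ lies in a single cluster of level $j$. These balls shrink as
$j$ grows. So if the condition holds at the levels before $j$, then the
$\ell_j$-ball lies in a cluster of level $j-1$, and it is also a ball of the
subgraph induced by that cluster. The condition then fails at level $j$ with
probability at most $1/(4J)$. Hence $v$ is good with probability at least $3/4$.

\smallskip
\emph{Separators.}
Fix $1\le j<J$, and call an edge \emph{crossing} if it joins two clusters of
level $j$. Let $A$ be the set of good vertices, and let $B$ be the set of ends
of crossing edges that are light under $\ell_j$. Then $d_{\ell_j}(A,B)>\beta$,
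since otherwise the ball around a good vertex would contain both ends of a
crossing edge. By separability, at most $\lambda2^j$ vertices suffice to meet
every $A$--$B$ path, and a maximum flow computation finds them. Add to them the
ends of all edges that are heavy under $\ell_j$. The resulting set $X_j$ meets
every path from a good vertex to an end of a crossing edge, and
$|X_j|\le(\lambda+2)2^j$. Put $X_J=V$, which obeys the same size bound.

\smallskip
\emph{Load.}
If a part $P$ needs the link of a cluster $C$ of level $j$, then $P$ meets
$X_j\cap C$. For $j=J$ this is clear. For $j<J$, follow a path in $G[P]$ from a
good vertex of $C$ to a vertex outside $C$, and stop just before it first leaves
$C$. This initial segment lies in $P\cap C$ and meets $X_j$. As parts are
disjoint, at most $|X_j\cap C|$ of them need the link. We therefore get a load
bound by letting $L(e)$ be the sum of $|X_j\cap C|$ over all levels $j$ and all
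clusters $C$ of level $j$ whose link contains $e$. It satisfies $L\le nJ$ and
\[
\sum_ew(e)L(e)\le\sum_{j=1}^J|X_j|\cdot\frac{R}{2^{j-1}}
\le2(\lambda+2)JR=O(\beta\log^4n).\qedhere
\]
\end{proof}

\subsection{Small load on every edge}

A \emph{bundle} is a list of $K=3J$ hierarchies such that any two vertices are
both good in at least one of them. Let $W=nJK$.

\begin{lemma}\label{lem:mwu}
In expected polynomial time one can compute $W$ bundles, with load bounds
$L_1,\dots,L_W$, and an integer $q=\Theta(\beta\log^5n)$, such that
$\frac1W\sum_tL_t(e)\le q$ for every edge $e$.
\end{lemma}

\begin{proof}
Given $w$, draw $K$ independent samples from Lemma~\ref{lem:one}. They fail to
form a bundle with probability at most $n^22^{-K}\le1/n$, and in that case we
draw again. Adding their load bounds gives a load bound $L\le W$ for the bundle,
with $\sum_ew(e)L(e)\le\Lambda$ for a fixed $\Lambda=\Theta(\beta\log^5n)$.

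For $t=1,\dots,W$, do this with $w(e)$ proportional to
$\prod_{s<t}(1+L_s(e)/W)$, and call the resulting load bound $L_t$. The sum of
these products over all edges starts at $|E|$, and each iteration multiplies it
by at most $1+\Lambda/W$. Since $2^z\le1+z$ for $z\in[0,1]$, every edge $e$
satisfies
\[
2^{\frac1W\sum_tL_t(e)}\le\prod_{t=1}^W\Big(1+\frac{L_t(e)}W\Big)
\le|E|\exp(\Lambda).
\]
Take $q=\lceil\log_2|E|+2\Lambda\rceil$.
\end{proof}

The preprocessing consists of every node computing these bundles from the shared
random string. It need not know $\Sep(G)$. It tries $\beta=D,2D,4D,\dots$, and
abandons a value when a minimum separator in Lemma~\ref{lem:one} has more than
$\lambda2^j$ vertices. This size bound and $\beta\ge D$ were our only uses of
separability. So the first completed run satisfies Lemma~\ref{lem:mwu}, and it
has $\beta\le2\,\Sep(G)$.

\subsection{Aggregating along the links}

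\begin{lemma}\label{lem:agg}
Suppose each part contains a \emph{leader} whose identifier is known to all its
nodes. Then in $O(\beta\log^6n)$ rounds, w.h.p., the nodes can solve part-wise
aggregation and construct a shortcut of quality $O(\beta\log^5n)$.
\end{lemma}

\begin{proof}
\emph{One part.}
Fix a part $P$ with leader $r$, and fix a bundle $t$. We go through the
hierarchies of the bundle in turn. A node $v\in P$ sends its value in the first
hierarchy in which $v$ and $r$ are both good. The value follows links up to the
deepest cluster containing both $v$ and $r$, and then down to $r$. Each of these
links belongs to a cluster containing exactly one of $v$ and $r$, so $P$ needs
it.

A hierarchy takes $J$ upward phases, for the links of levels $J,\dots,1$,
followed by $J$ downward phases, for the links of levels $1,\dots,J$. Each phase
has $R$ steps. In an upward phase, values move toward the roots of
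vertex-disjoint trees. A node at depth $h\ge1$ combines the moving values it
holds into one packet and forwards it in step $R+1-h$. In a downward phase, the
moving values all cross the link of the cluster containing $r$, as one packet.

After $2JKR$ steps, $r$ has the aggregate. An edge carries at most one packet of
$P$ per phase, and each link is used in at most one phase. So if $N_{P,t}(e)$ is
the number of packets that this schedule sends over $e$, then
$\sum_PN_{P,t}(e)\le L_t(e)$.

\smallskip
\emph{All parts.}
Each part independently chooses a uniformly random bundle and a uniformly random
delay in $\{1,\dots,q\}$, and runs its schedule after that delay. The choices
are read from fresh shared bits indexed by the leader. Packets carry the
leader's identifier, so every node knows how to forward them. For every edge
$e$,
\begin{equation}\label{eq:load}
\sum_P\mathbb{E}[\text{number of packets of $P$ on $e$}]
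\le\frac1W\sum_tL_t(e)\le q .
\end{equation}
Because of the delays, the expected number of parts that use $e$ in any given
step is at most $1$. Parts are independent, so by the Chernoff and union bounds,
w.h.p.\ every edge carries $O(\log n)$ packets in every step. The $q+2JKR$ steps
therefore take $O(\beta\log^6n)$ rounds. Running the schedule backwards returns
each aggregate to all nodes of its part.

\smallskip
\emph{The shortcut.}
Assign to $P$ the edges that carried its packets. Every node of $P$ is joined to
$r$ by at most $2JR$ of these edges, so the dilation is at most
$4JR=O(\beta\log^3n)$. By~\eqref{eq:load} and the Chernoff bound, the congestion
is $O(q)$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It remains to find leaders. We grow connected \emph{fragments}, each with a
leader, starting from singletons. In each iteration every fragment flips a
shared coin, and neighboring nodes exchange their leaders' identifiers. Using
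Lemma~\ref{lem:agg}, each fragment selects an edge to another fragment of the
same part, if there is one. If it flipped tails and the other fragment flipped
heads, it joins that fragment and adopts its leader. A fragment that is not yet
a whole part does so with probability $1/4$. Thus the number of fragments minus
the number of parts shrinks in expectation by a factor of at least $4/3$. After
$O(\log n)$ iterations the fragments are the parts w.h.p., and
Lemma~\ref{lem:agg} applies to them. The total time is $O(\beta\log^7n)$.

If fragments select edges of an input subgraph $H$ instead, the process finds
the components of $H$. If each fragment selects its lightest outgoing edge, with
ties broken by identifiers, the process is Bor\r{u}vka's algorithm and the edges
used for joining form an MST. In $O(D)$ further rounds, all nodes learn the
number of components or the weight of the tree.
\end{proof}

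These algorithms can be made always correct. An overloaded edge or an unfinished
fragment is noticed by some node, which can tell all others in $O(D)$ rounds.
The computation is then repeated with fresh random bits.

\section{Conclusions and Open Questions}

Separability is forced by any fast connectivity algorithm, and it is enough to
build shortcuts. Two stronger statements from the original proof are bypassed
here and not reproved: the existence of crowns for arbitrary sets of disjoint
paths~\cite{HWZ21}, and hop-constrained oblivious routing for arbitrary
demands~\cite{GHZ21}.

\medskip
\noindent\textbf{Unknown topologies.}
Without preprocessing, shortcuts can be constructed with quality and round
complexity $\mathrm{poly}(\SQ(G))\cdot n^{o(1)}$~\cite{HRG22}. Can the bundles of
Section~\ref{sec:upper}, or a substitute, be computed in $\tO(\SQ(G))$ rounds?

\medskip
\noindent\textbf{Logarithmic factors.}
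We made no attempt to optimize the exponents. What is the least $c$ for which
connectivity takes $\Omega(\SQ(G)/\log^cn)$ rounds on every network?

\appendix
\section{Deferred Proofs of Section~\ref{sec:prelim}: Standard Tools}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $N=\lceil\alpha n^2\rceil$. For min-cut, give the edges of $H$ weight $N$
and all other edges weight $1$. Then $H$ is connected if and only if the
estimate is at least $N$. For MST and shortest paths, give the edges of $H$
weight $1$ and all other edges weight $N$. Then $H$ is connected if and only if
all estimates are below $N$.

For shortest paths, checking this takes $O(D)$ more rounds, and $D=O(T)$.
Indeed, start from unit weights and raise the weights at the source to $N$. This
forces every other node to change its estimate, so every node is within $T+1$
hops of the source.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
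Let $\phi(v)=d_\ell(A,v)$, and use the public coins for all randomness of the
algorithm. We maintain that after round $t\le T$, Alice knows the state of each
$v$ with $\phi(v)\le2T-t$, and Bob knows the state of each $v$ with $\phi(v)>t$.
This holds for $t=0$.

In round $t\ge1$, Alice lacks only the messages from $u$ to $v$ with
$\phi(v)<2T-t+1<\phi(u)$. Here $\phi(u)>t$, so Bob knows these messages and
sends them. Bob lacks only the messages from $u$ to $v$ with
$\phi(u)<t<\phi(v)$. Here $\phi(u)\le2T-t$, so Alice knows these messages and
sends them. At most $\ell(uv)-1$ integers lie strictly between $\phi(u)$ and
$\phi(v)$. So each player receives at most $\gamma$ messages in total, in an
order known to both in advance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
We follow~\cite{MPX13}. Let $\mu=\eta/(4\rho)$. Draw independent exponential
variables $\delta_u$ of rate $\mu$, and assign each $v$ to the vertex $u$ that
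maximizes $\delta_u-d(u,v)$. If $v$ is assigned to $u$, then
$d(u,v)\le\delta_u$, and every vertex on a shortest $u$--$v$ path is also
assigned to $u$. So the cluster of $u$ has a shortest-path tree of radius at
most $\delta_u$. If some $\delta_u$ exceeds $R$, output singletons instead. This
has probability at most $n\exp(-\mu R)\le\eta/2$.

Fix $v$, and condition on the maximizer $u$ at $v$ and on all variables other
than $\delta_u$. By memorylessness, $u$ wins by more than $2\rho$ with
probability at least $\exp(-2\mu\rho)\ge1-\eta/2$. In that case $u$ wins at
every vertex within distance $\rho$ of $v$.
\end{proof}

\end{document}
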